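\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pa}{\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Symbolic calculus for bounded multilinear operators]
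{Symbolic calculus for bounded multilinear operators
on Lebesgue and Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the symbols that multiply the space of all bounded multilinear
Fourier multipliers into itself. They are exactly the symbols whose operators remain
bounded after tensoring with an arbitrary bounded multilinear operator. They are also
exactly those obtained from the pointwise product by applying a norm-decreasing,
possibly nonlinear, map to each function separately. Every exotic H\"ormander class of
critical order has this property, on Lebesgue and on Sobolev spaces, whereas the
Coifman--Meyer class has it only in the bilinear case. We also prove that Lebesgue
boundedness of an individual multilinear operator already implies its fractional
Leibniz rule.
\end{abstract}

\maketitle

\section{Introduction}

Let $N \ge 2$. To a symbol $\sigma(x,\xi)$, where $x\in\R^n$ and
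$\xi=(\xi_1,\dots,\xi_N)\in(\R^n)^N$, we associate the operator and the form
\begin{align*}
T_\sigma(f_1,\dots,f_N)(x)
&=\frac{1}{(2\pi)^{Nn}}\int e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(x,\xi)
\prod_{j=1}^N\widehat{f_j}(\xi_j)\,d\xi,\\
\Lambda_\sigma(f_0,\dots,f_N)&=\int_{\R^n} f_0\,T_\sigma(f_1,\dots,f_N)\,dx,
\qquad f_j\in\Sh(\R^n).
\end{align*}
Symbols that do not depend on $x$ are called multipliers.

\begin{dfn}
For $m\in\R$ and $0\le\rho,\delta\le1$, a smooth symbol $\sigma$ belongs to
$S^m_{\rho,\delta}$ if
\[
|\pa_x^\alpha\pa_\xi^\beta\sigma(x,\xi)|
\le C_{\alpha,\beta}(1+|\xi|)^{m+\delta|\alpha|-\rho|\beta|}
\quad\text{for all }\alpha,\beta .
\]
For $N=2$ this is the class $BS^m_{\rho,\delta}$.
\end{dfn}

B\'enyi--Torres \cite{BT} discovered that the Calder\'on--Vaillancourt theorem has no
bilinear analogue at order zero. The critical order of the bilinear classes was found
by Miyachi--Tomita \cite{MT1,MT2}. For $\rho=0$, the following results of
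Kato--Miyachi--Tomita and of Shida are known; the spaces are recalled in
Section \ref{sec-prelim}.

\begin{thmA}[\cite{KMT}]
Let $0<p,p_1,\dots,p_N<\infty$ and $1/p\le\sum_j1/p_j$. All $T_\sigma$ with
$\sigma\in S^m_{0,0}$ are bounded from $h^{p_1}\times\dots\times h^{p_N}$ to $h^p$ if
and only if
\[
m\le m_c:=\min\Big\{\frac np,\frac n2\Big\}
-\sum_{j=1}^N\max\Big\{\frac n{p_j},\frac n2\Big\}.
\]
The condition is necessary even if only multipliers are considered.
\end{thmA}

\begin{thmB}[\cite{Shida}]
Let $N=2$ and let the exponents be as in Theorem A. Suppose that
$s_j<\max\{n/p_j,n/2\}$ for $j=1,2$, that $s>-\max\{n/p',n/2\}$, and that
$m=m_c+s_1+s_2-s$. Then all $T_\sigma$ with $\sigma\in S^m_{0,0}$ are bounded from
$h^{p_1}_{s_1}\times h^{p_2}_{s_2}$ to $h^p_s$.
\end{thmB}

For linear operators, Sobolev estimates follow from Lebesgue estimates by symbolic
calculus. As explained in \cite{Shida}, this step breaks down for bilinear operators.
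Behind this lies a basic difference. Bounded linear multipliers can be multiplied and
tensored freely, while the tensor square of the bilinear Hilbert transform is unbounded
\cite{MPTT}. The aim of this paper is to find out exactly how much of the calculus
survives: by which symbols may an \emph{arbitrary} bounded multilinear multiplier be
multiplied?

Except in Theorem \ref{thm-leibniz} and its proof, we assume
\begin{equation}\label{holder}
1<p_0,\dots,p_N<\infty,\qquad \sum_{j=0}^N\frac1{p_j}=1,
\end{equation}
so that $p_0=p'$. We put $\mu_j=\max\{n/p_j,n/2\}$; then $m_c=n-\sum_{j=0}^N\mu_j$.
Let $\M$ be the space of multipliers $\tau\in L^\infty$ for which $\Lambda_\tau$ is
bounded on $L^{p_0}\times\dots\times L^{p_N}$, with the norm of this form.

\begin{dfn}\label{dfn-stable}
Let $E_0,\dots,E_N$ be normed spaces. A multilinear form $\Lambda$ on
$E_0\times\dots\times E_N$ is \emph{stable} if there is $C$ such that
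\begin{equation}\label{stable}
\Big|\sum_{\bk}A_{\bk}\,\Lambda(f_{0,k_0},\dots,f_{N,k_N})\Big|
\le C\|A\|\prod_{j=0}^N\Big(\sum_{k=1}^K\|f_{j,k}\|_{E_j}^{p_j}\Big)^{1/p_j}
\end{equation}
for all $K$, all $f_{j,k}\in E_j$, and all forms $A=(A_{\bk})$ on
$\ell^{p_0}_K\times\dots\times\ell^{p_N}_K$. The least such $C$ is $\|\Lambda\|_\st$.
\end{dfn}

For a bounded form $B$ on $\prod_jL^{p_j}(Y_j)$, apply \eqref{stable} to the values of
$B$ on normalized indicators of disjoint sets. By density of simple functions, we get
\begin{equation}\label{tensor}
|(\Lambda\otimes B)(F_0,\dots,F_N)|
\le\|\Lambda\|_\st\|B\|\prod_{j=0}^N\|F_j\|_{L^{p_j}(Y_j;E_j)}.
\end{equation}
Thus $\Lambda$ is stable precisely when its tensor product with every bounded form is
bounded. Our main result is the following characterization.

\begin{thm}\label{thm-main}
For a multiplier $a\in L^\infty$ and $C>0$, the following are equivalent.
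\begin{enumerate}
\item $\|a\tau\|_{\M}\le C\|\tau\|_{\M}$ for every $\tau\in\M$.
\item $\Lambda_a$ is stable on $L^{p_0}\times\dots\times L^{p_N}$, with
$\|\Lambda_a\|_\st\le C$.
\item There are a measure space $\Omega$ and maps $U_j:\Sh(\R^n)\to L^{p_j}(\Omega)$,
not required to be linear, such that $\|U_jf\|_{L^{p_j}}\le\|f\|_{L^{p_j}}$ and
\[
\Lambda_a(f_0,\dots,f_N)=C\int_\Omega\prod_{j=0}^NU_jf_j .
\]
\end{enumerate}
\end{thm}

By the closed graph theorem, (1) holds for some $C$ as soon as $a\M\subset\M$. So a
symbol acts on $\M$ if and only if its boundedness can be obtained by treating each
function on its own and then applying H\"older's inequality.

The next two theorems decide the question for the H\"ormander classes.

\begin{thm}\label{thm-exotic}
Let $0\le\delta\le\rho<1$. Suppose that $s_0,\dots,s_N,m\in\R$ satisfy
\[
s_j<(1-\rho)\mu_j\quad(0\le j\le N),\qquad m\le(1-\rho)m_c+s_0+\dots+s_N .
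\]
Then $\Lambda_\sigma$ is stable on $L^{p_0}_{s_0}\times\dots\times L^{p_N}_{s_N}$ for
every $\sigma\in S^m_{\rho,\delta}$. If $\sigma$ is a multiplier, then
$T_{\sigma\tau}$ is bounded from $L^{p_1}_{s_1}\times\dots\times L^{p_N}_{s_N}$ to
$L^{p_0'}_{-s_0}$ for every $\tau\in\M$.
\end{thm}

\begin{thm}\label{thm-CM}
Consider stability on $L^{p_0}\times\dots\times L^{p_N}$.
\begin{enumerate}
\item If $N=2$ and $0\le\delta<1$, then $\Lambda_\sigma$ is stable for every
$\sigma\in S^0_{1,\delta}$.
\item If $N\ge3$, there is a multiplier $a\in S^0_{1,0}$ such that $\Lambda_a$ is not
stable for any exponents satisfying \eqref{holder}.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-class}
Let $0\le\rho\le1$. If $\rho<1$ or $N=2$, then $a\M\subset\M$ holds for all multipliers
$a\in S^m_{\rho,0}$ if and only if $m\le(1-\rho)m_c$. If $\rho=1$ and $N\ge3$, it holds
if and only if $m<0$.
\end{cor}

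Although general products of symbols are not available, one passage from Lebesgue to
Sobolev spaces works for every operator, also in the quasi-Banach range.

\begin{thm}\label{thm-leibniz}
Let $0<p,p_1,\dots,p_N<\infty$ and $1/p\le\sum_j1/p_j$. Let $\sigma$ be either a bounded
measurable multiplier or a symbol in $S^m_{0,\delta}$ for some $m\in\R$ and $\delta<1$.
If $T_\sigma$ is bounded from $h^{p_1}\times\dots\times h^{p_N}$ to $L^p$, then for every
$s>\max\{0,n/p-n\}$,
\begin{equation}\label{leibniz}
\|T_\sigma(f_1,\dots,f_N)\|_{h^p_s}
\lesssim\sum_{j=1}^N\|f_j\|_{h^{p_j}_s}\prod_{i\ne j}\|f_i\|_{h^{p_i}} .
\end{equation}
\end{thm}

Let us comment on these results and on earlier work.

First, stability with $K=1$ is ordinary boundedness. Under \eqref{holder},
Theorem \ref{thm-exotic} therefore contains the positive parts of Theorems A and B and
of \cite{MT2}. Its new content is that these estimates survive, with no loss in $m$,
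multiplication or tensoring by any bounded multiplier, however rough. The exotic classes
behave better here than the Coifman--Meyer class, which loses this property for
$N\ge3$.

Secondly, the bilinear Hilbert transform is bounded \cite{LT} but, by \cite{MPTT}, not
stable. Theorem \ref{thm-main} then shows that $\M$ is not an algebra for $n=1$, $N=2$,
and that the restriction of a bounded multiplier to the half-plane $\xi_1>\xi_2$ may be
unbounded. In contrast, the smooth paraproduct pieces of a bounded bilinear multiplier
are always bounded, by Theorem \ref{thm-CM} (1).

Thirdly, representations like Theorem \ref{thm-main} (3), for forms on Hilbert spaces and
with bounded integrands, are the \emph{projectively bounded} forms of Blei \cite{Blei};
that not every trilinear form has one is due to Varopoulos \cite{Var}. The equivalence of
(2) and (3) is a duality argument of Grothendieck--Pietsch type. The main point is the
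implication from (1) to (2). The tensor product of a paraproduct with the bilinear
Hilbert transform was estimated by Silva \cite{Silva} and Benea--Muscalu \cite{BM}. As a
vector-valued statement, Theorem \ref{thm-CM} (1) is essentially contained in the work of
Di Plinio--Li--Martikainen--Vuorinen \cite{DLMV}; we give a short direct proof. For
$N\ge3$ they impose an additional maximal condition, and part (2) shows that some
condition is needed.

Fourthly, \eqref{leibniz} is the Kato--Ponce inequality \cite{KP,GO} when $\sigma=1$. It
has been proved for various symbol classes under smoothness assumptions; see, for
instance, \cite{HTW,KT,NT}. Theorem \ref{thm-leibniz} assumes only boundedness. For
example, with \cite{CYYZ} it gives \eqref{leibniz} for the bilinear Hilbert transform for
all $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$.

Finally, we point out two limits. Theorems \ref{thm-main}--\ref{thm-CM} are proved only
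under \eqref{holder}, so they do not cover the Hardy space, $bmo$ and non-H\"older cases
of \cite{KMT,Shida}. Also, Theorem \ref{thm-main} describes the symbols acting on $\M$,
and not $\M$ itself.

The paper is arranged as follows. Section \ref{sec-prelim} collects known inequalities
and a criterion for stability. Section \ref{sec-group} shows that every multilinear form
can be placed inside a translation invariant one. Theorem \ref{thm-main} is proved in
Section \ref{sec-main}, the results on H\"ormander classes in Section
\ref{sec-hormander}, and Theorem \ref{thm-leibniz} in Section \ref{sec-leibniz}. A
compactness argument is postponed to the Appendix.

\section{Preliminaries}\label{sec-prelim}

\subsection{Basic notations}
We use $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $\la\xi\ra=(1+|\xi|^2)^{1/2}$ and
$s_+=\max\{s,0\}$. The symbols $\lesssim$ and $\approx$ denote inequalities up to
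constants, and $p'$ is the conjugate exponent ($p'=\infty$ for $p\le1$). With
$\xi_0=-(\xi_1+\dots+\xi_N)$, a multiplier $a$ satisfies
\[
\Lambda_a(f_0,\dots,f_N)
=\frac1{(2\pi)^{Nn}}\int a(\xi)\prod_{j=0}^N\widehat{f_j}(\xi_j)\,d\xi .
\]

Fix $\psi\in C_0^\infty(\R^n)$ with $\psi=1$ on $\{|\xi|\le1\}$ and
$\supp\psi\subset\{|\xi|\le2\}$. Let $\{\Psi_k\}_{k\ge0}$ be a standard dyadic partition
of unity on $(\R^n)^N$, with $\supp\Psi_k\subset\{2^{k-1}\le|\xi|\le2^{k+1}\}$ for
$k\ge1$. The letters $\ep_i,\ep^j_i$ denote independent random signs, and $\E$ is the
expectation.

\subsection{Function spaces}
For $0<p<\infty$, $h^p$ is the local Hardy space \cite{Goldberg}, and
$\|f\|_{h^p_s}=\|\la D\ra^sf\|_{h^p}$. For $p>1$, $h^p_s$ is the Sobolev space $L^p_s$.
For bounded continuous $f$ we have $\|f\|_{L^p}\lesssim\|f\|_{h^p}$. The space $h^p_s$ is
the Triebel--Lizorkin space $F^s_{p,2}$, so H\"older's inequality gives
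\begin{equation}\label{GN}
\|f\|_{h^p_{\theta s}}\lesssim\|f\|_{h^p_s}^{\theta}\|f\|_{h^p}^{1-\theta},
\qquad0\le\theta\le1 .
\end{equation}

We shall use the following known facts. In (3) and (4), the operator norms are controlled
by finitely many of the constants in the hypothesis.

\begin{prop}\label{prop-known}
\begin{enumerate}
\item {\rm(Khintchine; \cite[Appendix C]{Grafakos})} For $0<p<\infty$,
\[
\Big(\E\Big|\sum c_{i_1\dots i_d}\,\ep^1_{i_1}\cdots\ep^d_{i_d}\Big|^p\Big)^{1/p}
\approx\Big(\sum|c_{i_1\dots i_d}|^2\Big)^{1/2}.
\]
\item {\rm(\cite{RdF,Journe})} For $2\le p<\infty$ and disjoint axis-parallel cubes
$Q\subset\R^n$, we have
$\|(\sum_Q|1_Q(D)f|^2)^{1/2}\|_{L^p}\lesssim\|f\|_{L^p}$.
\item {\rm(\cite{Fefferman}; \cite{CM} for $\rho=0$)} Let $1<p<\infty$ and
$0\le\rho<1$. If
$|\pa^\alpha b(\xi)|\lesssim\la\xi\ra^{-(1-\rho)n|1/p-1/2|-\rho|\alpha|}$ for all
$\alpha$, then $b(D)$ is bounded on $L^p$.
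\item {\rm(\cite{Goldberg})} If $|\pa^\alpha b(\xi)|\lesssim\la\xi\ra^{-|\alpha|}$ for
all $\alpha$, then $b(D)$ is bounded on $h^p$ for $0<p<\infty$.
\item {\rm(\cite[Section 2.3.2]{RS})} Let $0<p<\infty$ and $s>\max\{0,n/p-n\}$. If
$\supp\widehat{v_k}\subset\{|\xi|\le c2^k\}$ for $k\ge0$, then
$\|\sum_kv_k\|_{h^p_s}\lesssim\|(\sum_k2^{2ks}|v_k|^2)^{1/2}\|_{L^p}$.
\end{enumerate}
\end{prop}

\subsection{Key estimate}
By definition, $\|\cdot\|_\st$ is subadditive, and it is lower semicontinuous under
pointwise convergence of forms.

\begin{lem}\label{lem-easy}
Let $U_j:E_j\to L^{p_j}(\Omega)$ be arbitrary maps with $\|U_jf\|\le C_j\|f\|$. If
$\Lambda(f_0,\dots,f_N)=\int_\Omega\prod_jU_jf_j$ is multilinear, then
$\|\Lambda\|_\st\le\prod_jC_j$.
\end{lem}

\begin{proof}
The sum in \eqref{stable} is the integral over $\omega\in\Omega$ of $A$ evaluated at the
vectors $(U_jf_{j,k}(\omega))_k$. Its modulus is at most
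$\|A\|\int_\Omega\prod_j(\sum_k|U_jf_{j,k}|^{p_j})^{1/p_j}$. Now apply H\"older's
inequality.
\end{proof}

The next lemma is our source of stable forms. The randomization in its proof is in the
spirit of \cite{Blei}.

\begin{lem}\label{lem-key}
Let $I_0,\dots,I_N$ be finite sets, and let $P_{j,i}:E_j\to L^{p_j}(\R^n)$, $i\in I_j$,
be linear maps with
\[
\Big\|\Big(\sum_{i\in I_j}|P_{j,i}f|^2\Big)^{1/2}\Big\|_{L^{p_j}}\le C_j\|f\|_{E_j}.
\]
Let $a_{\bi}(x)$, $\bi\in I_0\times\dots\times I_N$, be measurable. Fix an index $l$, and
regard $a_{\bi}(x)$ as a matrix whose columns are labelled by $i_l$ and whose rows are
labelled by $(i_j)_{j\ne l}$. Suppose that, for every $x$, each row has at most $B_1$
nonzero entries and each column has $\ell^2$ norm at most $B_2$. Then the form
\[
\Lambda(f_0,\dots,f_N)=\int_{\R^n}\sum_{\bi}a_{\bi}(x)\prod_{j=0}^NP_{j,i_j}f_j(x)\,dx
\]
satisfies $\|\Lambda\|_\st\lesssim B_1^{1/2}B_2\prod_jC_j$.
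\end{lem}

\begin{proof}
Put $U_jf=\sum_i\ep^j_iP_{j,i}f$ for $j\ne l$, and
\[
U_lf=\sum_{\bi}a_{\bi}\,P_{l,i_l}f\,\prod_{j\ne l}\ep^j_{i_j}.
\]
Then $\Lambda(f_0,\dots,f_N)=\int\E\prod_jU_jf_j\,dx$. By the Schwarz inequality in each
row, the matrix has norm at most $B_1^{1/2}B_2$ on $\ell^2$. Proposition
\ref{prop-known} (1) therefore gives
\[
(\E|U_lf(x)|^{p_l})^{1/p_l}\lesssim B_1^{1/2}B_2\Big(\sum_i|P_{l,i}f(x)|^2\Big)^{1/2}.
\]
For $j\ne l$ it gives the analogous bound without the factor $B_1^{1/2}B_2$. Lemma
\ref{lem-easy} completes the proof.
\end{proof}

\section{Translation invariant forms on finite groups}\label{sec-group}

A form on functions on a group is called invariant if it is unchanged when all its
arguments are translated by the same element. The following proposition says that
invariance imposes no restriction on the local structure of a multilinear form. The
assumption $N\ge2$ is essential in the proof.

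\begin{prop}\label{prop-universal}
Let $A$ be a form of norm $1$ on $\ell^{p_0}_K\times\dots\times\ell^{p_N}_K$, and let
$\eta>0$. There exist a finite cyclic group $G$, an invariant form $\Theta$ on
$\ell^{p_0}(G)\times\dots\times\ell^{p_N}(G)$, and, for each $j$, disjointly supported
unit vectors $e_{j,1},\dots,e_{j,K}\in\ell^{p_j}(G)$ such that
\[
\|\Theta\|\le1+\eta,\qquad
|\Theta(e_{0,k_0},\dots,e_{N,k_N})-A_{\bk}|\le\eta\quad\text{for all }\bk .
\]
\end{prop}

\begin{proof}
The statement is symmetric in the indices, so we may assume that $p_0$ is the smallest
exponent. Then $p_j\ge2$ for $j\ge1$. We shall choose a large integer $M$, then a large
integer $L$, and then a large prime $q>2^{KL+2}$. The group $G=\Z_K\times\Z_q$ is cyclic.
We write $C_K$ for constants that depend only on $K$ and $N$.

\medskip\noindent
\textit{Construction.}
For $1\le k\le K$ and $y,z\in\Z_q$, put
\[
E_k=\{2^i:(k-1)L\le i<kL\}\subset\Z_q,\qquad
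\chi_{k,z}(y)=e^{2\pi ik(y-z)^2/q}.
\]
A nonzero difference of two powers of $2$ determines them. Hence
\begin{equation}\label{sidon}
|(E_k+z)\cap(E_{k'}+z')|\le1\qquad\text{if }(k,z)\ne(k',z').
\end{equation}
For fixed $k$, the functions $q^{-1/2}\chi_{k,z}$, $z\in\Z_q$, form an orthonormal basis
of $\ell^2(\Z_q)$. By the evaluation of Gauss sums, the inner product of two such vectors
with different $k$ has modulus $q^{-1/2}$.

For $(t,z)\in G$ and $1\le k\le K$, define
\begin{align*}
R_0g(t,z;k)&=L^{-1/p_0'}\sum_{y\in E_k+z}g(t+k,y),\\
R_jg(t,z;k)&=q^{-1/p_j'}\sum_{y\in\Z_q}g(t+k,y)\,\overline{\chi_{k,z}(y)},\qquad j\ge1 .
\end{align*}
These maps commute with translations, so the form
\[
\Theta(g_0,\dots,g_N)=\sum_{(t,z)\in G}A\big(R_0g_0(t,z;\cdot),\dots,R_Ng_N(t,z;\cdot)\big)
\]
is invariant. The disjointly supported unit vectors are
\[
e_{0,k}(t,y)=L^{-1/p_0}1_{\{k\}}(t)1_{E_k}(y),\qquad
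e_{j,k}(t,y)=q^{-1/p_j}1_{\{k\}}(t)\chi_{k,0}(y).
\]
Below, $g_j$ denotes any unit vector in $\ell^{p_j}(G)$.

\medskip\noindent
\textit{Estimate where $R_0g_0$ is small.}
For $j\ge1$, Parseval's identity and H\"older's inequality give
\[
\sum_{z\in\Z_q}|R_jg_j(t,z;k)|^2=q^{1-2/p_j'}\|g_j(t+k,\cdot)\|_{\ell^2}^2
\le\|g_j(t+k,\cdot)\|_{\ell^{p_j}}^2\le1 .
\]
Use the Schwarz inequality for the factors $j=1,2$, and $|R_jg_j|\le1$ for $j\ge3$. We
find, for $Z\subset G$,
\begin{equation}\label{small}
\sum_{(t,z)\in Z}\big|A\big(R_0g_0(t,z;\cdot),\dots,R_Ng_N(t,z;\cdot)\big)\big|
\le C_K\max_{(t,z)\in Z,\ k}|R_0g_0(t,z;k)| .
\end{equation}

\medskip\noindent
\textit{Estimate on small sets.}
Let $S\subset\Z_q$ have $M$ elements. We claim that, for $0\le j\le N$,
\begin{equation}\label{few}
\Big(\sum_{t\in\Z_K}\sum_{z\in S}\sum_{k=1}^K|R_jg_j(t,z;k)|^{p_j}\Big)^{1/p_j}
\le1+\gamma,
\end{equation}
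where $\gamma\to0$ as $L,q\to\infty$ with $K,M$ fixed, uniformly in $S$ and $g_j$.

Let $j\ge1$. The Gram matrix of the $KM$ vectors $q^{-1/2}\chi_{k,z}$, $z\in S$, has norm
at most $1+KMq^{-1/2}$. Thus, for each $r\in\Z_K$,
\[
\sum_{z\in S}\sum_k|R_jg_j(r-k,z;k)|^2\le(1+KMq^{-1/2})\|g_j(r,\cdot)\|_{\ell^{p_j}}^2 .
\]
Since $p_j\ge2$, raising this to the power $p_j/2$ and summing in $r$ gives \eqref{few}.

Let $j=0$. By \eqref{sidon}, removing at most $KM$ points from each of the sets $E_k+z$,
$z\in S$, leaves pairwise disjoint sets $E'_{k,z}$. By H\"older's inequality,
\[
|R_0g_0(r-k,z;k)|\le\|g_0(r,\cdot)\|_{\ell^{p_0}(E'_{k,z})}+(KM/L)^{1/p_0'} .
\]
So the left side of \eqref{few} is at most $1+(K^2M)^{1/p_0}(KM/L)^{1/p_0'}$. This proves
the claim.

\medskip\noindent
\textit{Conclusion.}
Let $S$ consist of $M$ values of $z$ at which $\max_{t,k}|R_0g_0(t,z;k)|$ is largest. By
\eqref{few}, we have $|R_0g_0(t,z;k)|\le(1+\gamma)M^{-1/p_0}$ for $z\notin S$. We apply
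H\"older's inequality and \eqref{few} on $\Z_K\times S$, and \eqref{small} on its
complement. This yields
\[
\|\Theta\|\le(1+\gamma)^{N+1}+C_K(1+\gamma)M^{-1/p_0}.
\]

Next, $R_je_{j,k_j}(0,0;\cdot)$ is the $k_j$-th coordinate vector, so the term
$(t,z)=(0,0)$ in $\Theta(e_{0,k_0},\dots,e_{N,k_N})$ equals $A_{\bk}$. For
$(t,z)\ne(0,0)$, the value $R_0e_{0,k_0}(t,z;k)$ vanishes unless $t+k=k_0$ in $\Z_K$. In
that case $(k,z)\ne(k_0,0)$, and the value is at most $1/L$ by \eqref{sidon}. By
\eqref{small}, all these terms together contribute at most $C_K/L$. Choosing $M$, $L$ and
$q$ large in this order proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

Lemma \ref{lem-easy} shows that (3) implies (2). It remains to prove three implications.

\subsection*{From (1) to (2)}
Let $\|A\|=1$, $f_{j,k}\in\Sh$ and $\eta>0$. Take $G=\Z_Q$, $\Theta$ and $e_{j,k}$ from
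Proposition \ref{prop-universal}.

We first transfer $\Theta$ to $\Z$. The restriction of a function on $\Z$ to an interval
$z+[0,Q)$ is identified with a function on $\Z_Q$ by reduction modulo $Q$. Put
\[
\widetilde\Theta(g_0,\dots,g_N)
=\frac1Q\sum_{z\in\Z}\Theta\big(g_0|_{z+[0,Q)},\dots,g_N|_{z+[0,Q)}\big).
\]
This form is invariant, and $\|\widetilde\Theta\|\le\|\Theta\|$ by H\"older's inequality.
Hence, for a finitely supported function $\vartheta$ on $\Z^N$,
\[
\widetilde\Theta(g_0,\dots,g_N)
=\sum_{\bh}\vartheta(\bh)\sum_{z\in\Z}g_0(z)\prod_{j=1}^Ng_j(z+h_j).
\]

For $v=(R,0,\dots,0)\in\R^n$ with $R>0$, define the multiplier
\[
\tau_R(\xi)=\sum_{\bh}\vartheta(\bh)\,e^{iv\cdot(h_1\xi_1+\dots+h_N\xi_N)}.
\]
Then $\Lambda_{\tau_R}(F_0,\dots,F_N)$ is the integral, over the strip of those $x$ whose
first coordinate lies in $[0,R)$, of $\widetilde\Theta$ evaluated at the sequences
$(F_j(x+zv))_{z\in\Z}$. Therefore $\|\tau_R\|_\M\le1+\eta$.

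For a positive integer $W$, let $e^W_{j,k}$ be the periodic extension of $e_{j,k}$ to
$\Z$, multiplied by $1_{[0,WQ)}$. Put
\[
F_j=\sum_{k=1}^K\sum_{z\in\Z}e^W_{j,k}(z)\,f_{j,k}(\cdot-zv).
\]
For each $z$, at most one $k$ contributes. Hence
\[
\lim_{R\to\infty}\|F_j\|_{L^{p_j}}^{p_j}=W\sum_k\|f_{j,k}\|_{L^{p_j}}^{p_j}.
\]
The quantity $\Lambda_a(f_0(\cdot-z_0v),\dots,f_N(\cdot-z_Nv))$ equals
$\Lambda_a(f_0,\dots,f_N)$ if $z_0=\dots=z_N$. Otherwise it tends to $0$ as $R\to\infty$,
by the Riemann--Lebesgue lemma. Since
\[
\Lambda_{a\tau_R}(F_0,\dots,F_N)
=\sum_{\bh}\vartheta(\bh)\Lambda_a\big(F_0,F_1(\cdot+h_1v),\dots,F_N(\cdot+h_Nv)\big),
\]
the assumption (1) gives, in the limit $R\to\infty$,
\begin{multline*}
\Big|\sum_{\bk}\widetilde\Theta(e^W_{0,k_0},\dots,e^W_{N,k_N})\,
\Lambda_a(f_{0,k_0},\dots,f_{N,k_N})\Big|\\
\le C(1+\eta)\,W\prod_j\Big(\sum_k\|f_{j,k}\|_{L^{p_j}}^{p_j}\Big)^{1/p_j}.
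\end{multline*}
There are $WQ-Q+1$ intervals $z+[0,Q)$ inside $[0,WQ)$, and fewer than $2Q$ others meet
it. Thus
\[
\lim_{W\to\infty}W^{-1}\widetilde\Theta(e^W_{0,k_0},\dots,e^W_{N,k_N})
=\Theta(e_{0,k_0},\dots,e_{N,k_N}).
\]
Letting $W\to\infty$ and then $\eta\to0$, we obtain \eqref{stable}.

\subsection*{From (2) to (1)}
This is a restriction argument of de Leeuw type \cite{deLeeuw}. Let $\tau\in\M$. The
forms $\Lambda_a\otimes\Lambda_\tau$ and $\Lambda_{a\otimes\tau}$ agree on
$\Sh(\R^n)\otimes\Sh(\R^n)$, which is dense in $\Sh(\R^{2n})$. By \eqref{tensor},
\begin{equation}\label{atensor}
|\Lambda_{a\otimes\tau}(F_0,\dots,F_N)|\le C\|\tau\|_\M\prod_j\|F_j\|_{L^{p_j}(\R^{2n})},
\qquad F_j\in\Sh(\R^{2n}).
\end{equation}

Let $\chi_j(y)=e^{-\pi|y|^2/p_j}$ and
$\Phi(\zeta)=(2\pi)^{-Nn}\prod_{j=0}^N\widehat{\chi_j}(\zeta_j)$, where
$\zeta_0=-(\zeta_1+\dots+\zeta_N)$. Then $\int\Phi=\int\prod_j\chi_j=1$, and for $r>0$,
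\begin{equation}\label{gauss}
\tau^r(\xi):=\int\tau(\xi+r\zeta)\Phi(\zeta)\,d\zeta
=r^n\Lambda_\tau\big(e^{i\xi_0\cdot y}\chi_0(ry),\dots,e^{i\xi_N\cdot y}\chi_N(ry)\big).
\end{equation}
As $r\to0$, $\tau^r\to\tau$ boundedly almost everywhere. In particular,
$\|\tau\|_{L^\infty}\le\|\tau\|_\M$.

Now take $F_j(x,y)=f_j(x+y)\chi_j(ry)$. Then
$\|F_j\|_{L^{p_j}}=r^{-n/p_j}\|f_j\|_{L^{p_j}}$. The partial Fourier transform of $F_j$ in
$x$ is $\widehat{f_j}(\xi_j)e^{i\xi_j\cdot y}\chi_j(ry)$. Hence
\[
r^n\Lambda_{a\otimes\tau}(F_0,\dots,F_N)=\Lambda_{a\tau^r}(f_0,\dots,f_N).
\]
Inserting this in \eqref{atensor} and letting $r\to0$ proves (1).

\subsection*{From (2) to (3)}
We may assume $C=1$. We first treat finitely many unit vectors $f_{j,k}\in L^{p_j}$,
$1\le k\le K$. Put $t_{\bk}=\Lambda_a(f_{0,k_0},\dots,f_{N,k_N})$. A
\emph{representation} is a family of functions $u_{j,k}$ on a finite set $\Omega$ such
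that
\[
t_{\bk}=\sum_{\omega\in\Omega}\prod_ju_{j,k_j}(\omega)\qquad\text{for all }\bk .
\]
Let $\mathcal C\subset\R^{(N+1)K}$ be the set of vectors $(b_{j,k})$ such that
$b_{j,k}\ge\|u_{j,k}\|_{\ell^{p_j}}^{p_j}$ for all $j,k$, for some representation. This
set is nonempty. It is convex: multiply two representations by $\theta^{1/p_j}$ and
$(1-\theta)^{1/p_j}$, and take their disjoint union. We claim that
\begin{equation}\label{closure}
(1,\dots,1)\in\overline{\mathcal C}.
\end{equation}

If not, there are $w_{j,k}\ge0$ with
\begin{equation}\label{separate}
\inf_{b\in\mathcal C}\sum_{j,k}w_{j,k}b_{j,k}>\sum_{j,k}w_{j,k}.
\end{equation}
After a small increase, we may assume that all $w_{j,k}$ are positive. Put
$\widetilde w_{j,k}=w_{j,k}/\sum_lw_{j,l}$, and apply \eqref{stable} to the vectors
$\widetilde w_{j,k}^{1/p_j}f_{j,k}$. It says that the tensor
$(t_{\bk}\prod_j\widetilde w_{j,k_j}^{1/p_j})_{\bk}$ has pairing at most $1$ with every
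form of norm $1$. By the bipolar theorem, this tensor is a finite convex combination
$\sum_\omega\lambda_\omega\,v_0^\omega\otimes\dots\otimes v_N^\omega$, where the
$v_j^\omega$ are unit vectors of $\ell^{p_j}_K$. Then
\[
u_{j,k}(\omega)=(\lambda_\omega/\widetilde w_{j,k})^{1/p_j}\,v_j^\omega(k)
\]
is a representation with
$\sum_kw_{j,k}\|u_{j,k}\|_{\ell^{p_j}}^{p_j}=\sum_kw_{j,k}$ for each $j$. This
contradicts \eqref{separate} and proves \eqref{closure}.

By homogeneity, we have shown the following. For every finite set $F\subset\Sh$ and every
$\eta>0$, there are a finite set $\Omega$ and maps $U_j:F\to\ell^{p_j}(\Omega)$ such that
\begin{equation}\label{finite}
\|U_jf\|^{p_j}\le(1+\eta)\|f\|_{L^{p_j}}^{p_j},\qquad
\Lambda_a(f_0,\dots,f_N)=\sum_{\Omega}\prod_jU_jf_j\qquad(f,f_j\in F).
\end{equation}
The passage from \eqref{finite} to (3) is given in the Appendix. This completes the proof
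of Theorem \ref{thm-main}. \qed

\section{Proofs of Theorems \ref{thm-exotic} and \ref{thm-CM}}\label{sec-hormander}

We begin with a linear estimate. Let $0\le\rho<1$ and $R_k=2^{k(1-\rho)}$. For $t>0$, put
\[
I(t)=\{(k,\nu):k\ge0,\ \nu\in\Z^n,\ tR_k\le\la\nu\ra<2tR_k\}.
\]

\begin{lem}\label{lem-square}
Let $1<p<\infty$, $s\in\R$ and $\gamma=(n/p-n/2)_+$. Let $\phi\in C_0^\infty$ be
supported in $[-3,3]^n$, and put
\[
P^y_{k,\nu}f(x)=\big[\phi(2^{-k\rho}D-\nu)f\big](x+2^{-k\rho}y).
\]
There is $L$ such that, uniformly in $t>0$ and $y\in\R^n$,
\[
\Big\|\Big(\sum_{(k,\nu)\in I(t)}
\big|(t2^k)^s\la\nu\ra^{-\gamma}P^y_{k,\nu}f\big|^2\Big)^{1/2}\Big\|_{L^p}
\lesssim\la y\ra^L\big(1+t^{-\rho s_+/(1-\rho)}\big)\|f\|_{L^p_s}.
\]
\end{lem}

\begin{proof}
Put $g=\la D\ra^sf$. Then $(t2^k)^sP^y_{k,\nu}f=b_{k,\nu}(D)g$, where
\[
b_{k,\nu}(\xi)=(t2^k)^s\la\xi\ra^{-s}e^{i2^{-k\rho}y\cdot\xi}\phi(2^{-k\rho}\xi-\nu)
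\]
is supported in the cube $Q_{k,\nu}=2^{k\rho}(\nu+[-3,3]^n)$.

Consider first the pairs in $I(t)$ with $|\nu|_\infty<6$. They satisfy $tR_k\approx1$, so
their number is bounded, and $t2^k\approx2^{k\rho}$. By Proposition
\ref{prop-known} (4), each $b_{k,\nu}(D)$ has norm
$\lesssim2^{k\rho s_+}\approx t^{-\rho s_+/(1-\rho)}$ on $L^p$.

For the remaining pairs, $\la\xi\ra\approx|\xi|\approx t2^k\gtrsim2^{k\rho}$ on
$Q_{k,\nu}$. Hence each cube meets only a bounded number of the others, and
\[
|\pa^\alpha b_{k,\nu}|\lesssim\la y\ra^{|\alpha|}2^{-k\rho|\alpha|}.
\]

Let $p\ge2$. We have
$|b_{k,\nu}(D)g|\lesssim\la y\ra^{n+1}M(1_{Q_{k,\nu}}(D)g)$, where $M$ is the
Hardy--Littlewood maximal operator. The cubes split into boundedly many disjoint
families. The Fefferman--Stein inequality and Proposition \ref{prop-known} (2) give the
estimate.

Let $p<2$, and put $\lambda=t^{-\rho/(1-\rho)}$. If $\lambda\zeta\in Q_{k,\nu}$, then
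$|\zeta|^{1-\rho}\approx\la\nu\ra$ and $2^{k\rho}/\lambda\approx|\zeta|^\rho$. Therefore
the multiplier $\sum\ep_{k,\nu}\la\nu\ra^{-\gamma}b_{k,\nu}(\lambda\zeta)$ satisfies the
hypothesis of Proposition \ref{prop-known} (3), uniformly in $t$ and in the signs, with
constants polynomial in $\la y\ra$. Dilation invariance of multiplier norms and
Khintchine's inequality give the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exotic}]
The decomposition follows the Fourier series method of \cite{CM}, as used in
\cite{KMT,MT2,Shida}. By lower semicontinuity, it suffices to treat
$\sum_{k\le k_0}\sigma\Psi_k$ with bounds independent of $k_0$.

\medskip\noindent
\textit{Decomposition.}
Take $\vphi,\widetilde\vphi\in C_0^\infty(\R^n)$ with $\supp\vphi\subset[-1,1]^n$,
$\sum_\nu\vphi(\cdot-\nu)=1$, $\supp\widetilde\vphi\subset[-3,3]^n$, and
$\widetilde\vphi=1$ on $[-1,1]^n$. Since $\delta\le\rho$, all derivatives of
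$(\sigma\Psi_k)(2^{-k\rho}x,2^{k\rho}\xi)$ are $O(2^{km})$. We apply $\vphi(D_x-\kappa)$
to this function, multiply it by $\prod_j\vphi(\xi_j-\nu_j)$, and expand in a Fourier
series in $\xi$. Scaling back gives
\[
\sigma\Psi_k=\sum_{\kappa\in\Z^n}\ \sum_{y,\nu\in(\Z^n)^N}c^{\kappa,y}_{k,\nu}(x)
\prod_{j=1}^Ne^{i2^{-k\rho}y_j\cdot\xi_j}\,\widetilde\vphi(2^{-k\rho}\xi_j-\nu_j).
\]
For every $M$, the coefficients satisfy
\[
|c^{\kappa,y}_{k,\nu}(x)|\lesssim2^{km}\la\kappa\ra^{-M}\la y\ra^{-M},\qquad
\supp\widehat{c^{\kappa,y}_{k,\nu}}\subset2^{k\rho}(\kappa+[-1,1]^n),
\]
and they vanish unless $\max_{1\le j\le N}\la\nu_j\ra\approx R_k$.

In the $k$-th term of $\Lambda_\sigma$ we also write
$f_0=\sum_{\nu_0}\vphi(2^{-k\rho}D-\nu_0)f_0$, and we set $y_0=0$. Then $\Lambda_\sigma$
is a sum of the integrals
\[
\int c^{\kappa,y}_{k,\nu}\prod_{j=0}^NP^{y_j}_{k,\nu_j}f_j\,dx,
\]
where $\phi=\vphi$ for $j=0$ and $\phi=\widetilde\vphi$ for $j\ge1$. By the Fourier
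supports, we may restrict the sum to
\begin{equation}\label{resonance}
|\kappa+\nu_0+\dots+\nu_N|_\infty\le3N+2 .
\end{equation}

For $t=(t_0,\dots,t_N)\in(2^\Z)^{N+1}$, let $\Lambda^{\kappa,y,t}$ be the sum of those
terms, with given $\kappa$ and $y$, for which $(k,\nu_j)\in I(t_j)$ for all $j$. This is a
finite sum. If it is not empty, then \eqref{resonance} and
$\max_{j\ge1}\la\nu_j\ra\approx R_k$ show that
\begin{equation}\label{trange}
t_j\lesssim\la\kappa\ra\ \text{ for all }j,\qquad
t_l,\,t_{l'}\gtrsim\la\kappa\ra^{-1}\ \text{ for some }l\ne l'.
\end{equation}

\medskip\noindent
\textit{Estimate for $\Lambda^{\kappa,y,t}$.}
We apply Lemma \ref{lem-key} with $I_j=\{(k,\nu_j)\in I(t_j):k\le k_0\}$, with the index
$l$ from \eqref{trange}, and with the operators
\[
(t_j2^k)^{s_j}\la\nu_j\ra^{n/2-\mu_j}P^{y_j}_{k,\nu_j}.
\]
An entry of the matrix is zero unless all $N+1$ indices have the same $k$ and
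\eqref{resonance} holds. In that case it equals
\[
c^{\kappa,y}_{k,\nu}(x)\prod_{j=0}^N(t_j2^k)^{-s_j}\la\nu_j\ra^{\mu_j-n/2}.
\]

By \eqref{resonance}, each row has $O(1)$ nonzero entries. In the column $(k,\nu_l)$,
each $\nu_j$ with $j\ne l,l'$ takes $O((t_jR_k)^n)$ values, and then $\nu_{l'}$ takes
$O(1)$ values. So the $\ell^2$ norm of this column is
\begin{align*}
&\lesssim\la\kappa\ra^{-M}\la y\ra^{-M}2^{km}
\prod_{j=0}^N(t_j2^k)^{-s_j}(t_jR_k)^{\mu_j-n/2}\prod_{j\ne l,l'}(t_jR_k)^{n/2}\\
&=\la\kappa\ra^{-M}\la y\ra^{-M}\,2^{k(m-\sum_js_j-(1-\rho)m_c)}\,(t_lt_{l'})^{-n/2}
\prod_{j=0}^Nt_j^{\mu_j-s_j}\\
&\lesssim\la\kappa\ra^{n-M}\la y\ra^{-M}\prod_{j=0}^Nt_j^{\mu_j-s_j}.
\end{align*}
In the last step we used the assumption on $m$ and \eqref{trange}. Lemmas \ref{lem-key}
and \ref{lem-square} now give
\[
\|\Lambda^{\kappa,y,t}\|_\st\lesssim\la\kappa\ra^{n-M}\la y\ra^{NL-M}
\prod_{j=0}^Nt_j^{\mu_j-s_j}\big(1+t_j^{-\rho(s_j)_+/(1-\rho)}\big).
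\]
Since $s_j<(1-\rho)\mu_j$, both powers of $t_j$ in the $j$-th factor are positive. The
sum over dyadic $t_j\lesssim\la\kappa\ra$ is thus bounded by a fixed power of
$\la\kappa\ra$. Taking $M$ large and summing in $\kappa$ and $y$ proves that
$\Lambda_\sigma$ is stable.

Finally, let $\sigma$ be a multiplier, and put
$a=\sigma\prod_{j=0}^N\la\xi_j\ra^{-s_j}$. Then $\Lambda_a$ is stable on
$L^{p_0}\times\dots\times L^{p_N}$. The function $a$ is continuous and of polynomial
growth, so \eqref{gauss} applied to $a$ shows that it is bounded. Theorem \ref{thm-main}
gives $a\tau\in\M$ for $\tau\in\M$, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-CM} (1)]
For $k\ge1$, put $\sigma_k=\psi(2^{10-k}D_x)(\sigma\Psi_k)$. For every $L$,
\[
|\pa_x^\alpha\pa_\xi^\beta(\sigma\Psi_k-\sigma_k)|\lesssim2^{-kL}2^{k\delta(L+|\alpha|)}.
\]
Since $\delta<1$, the symbol $\sigma-\sum_{k\ge1}\sigma_k$ belongs to every class
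$S^{-M}_{0,0}$, and its form is stable by Theorem \ref{thm-exotic}. It remains to treat
finite sums of the $\sigma_k$ uniformly.

Write $1=\Phi_0+\Phi_1+\Phi_2$ for $\xi\ne0$, with smooth functions homogeneous of degree
zero. We require $|\xi_1|,|\xi_2|\ge|\xi|/20$ on $\supp\Phi_0$, and $|\xi_j|\le|\xi|/10$
on $\supp\Phi_j$ for $j=1,2$. Expanding in Fourier series, we get for each $r=0,1,2$
\[
\sigma_k\Phi_r=\sum_{y\in(\Z^n)^2}c^y_k(x)\,\theta_1^y(2^{-k}\xi_1)\,
\theta_2^y(2^{-k}\xi_2),\qquad\theta^y_j(\zeta)=e^{iy_j\cdot\zeta}\theta_j(\zeta).
\]
Here $\theta_j\in C_0^\infty$ depends on $r$, $|c_k^y|\lesssim\la y\ra^{-M}$ for all $M$,
and $\supp\widehat{c^y_k}\subset\{|\zeta|\le2^{k-9}\}$. It suffices to bound the stable
norm for fixed $y$ by a fixed power of $\la y\ra$. We use the Littlewood--Paley
inequality
\begin{equation}\label{LP}
\Big\|\Big(\sum_k|\omega(2^{-k}D)f|^2\Big)^{1/2}\Big\|_{L^p}
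\lesssim\|\omega\|_{C^{n+1}}\|f\|_{L^p},\qquad1<p<\infty,
\end{equation}
valid for smooth $\omega$ supported in a fixed ball with $\omega(0)=0$.

\medskip\noindent
\textit{Estimate for $r=0$.}
We can take $\theta_1(0)=\theta_2(0)=0$. The form is
\[
\int f_0\sum_kc_k^y\cdot\theta_1^y(2^{-k}D)f_1\cdot\theta^y_2(2^{-k}D)f_2\,dx .
\]
Lemma \ref{lem-key} applies by \eqref{LP}. Here $I_0$ is a single point with the identity
operator, $l=1$, and the matrix is diagonal.

\medskip\noindent
\textit{Estimate for $r=1$.}
We can take $\theta_1(0)=1$, $\supp\theta_1\subset\{|\zeta|\le1/4\}$ and
$\supp\theta_2\subset\{2/5\le|\zeta|\le3\}$. In the $k$-th term we may then replace $f_0$
by $\theta_0(2^{-k}D)f_0$, where $\theta_0\in C_0^\infty$ equals $1$ on
$\{1/8\le|\zeta|\le4\}$ and is supported in $\{1/16\le|\zeta|\le8\}$. The function
\[
H_k=c^y_k\cdot\theta_0(2^{-k}D)f_0\cdot\theta_2^y(2^{-k}D)f_2
\]
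has Fourier support in $\{|\zeta|\le2^{k+4}\}$. Hence, with
$\omega=\theta_1^y-\psi(2^{-4}\cdot)$, the form equals
\[
\int f_1\sum_kH_k\,dx+\int\sum_k\omega(2^{-k}D)f_1\cdot H_k\,dx .
\]
The first term is of the type treated for $r=0$. Since $\omega(0)=0$, Lemma
\ref{lem-key} and \eqref{LP} apply to the second term as well. The case $r=2$ is
symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-CM} (2)]
We use the unboundedness of the triangular projection, as in \cite{KwP}. Take
$\theta\in C_0^\infty(\R)$ with $\theta=1$ on $[-1,1]$ and $\supp\theta\subset[-2,2]$.
The multiplier
\[
a(\xi)=\theta\big((|\xi_2|^2+\dots+|\xi_N|^2)/\la\xi_1\ra^2\big)
\]
belongs to $S^0_{1,0}$. Take $\chi\in\Sh$ with
$\supp\widehat\chi\subset\{|\xi|\le1\}$ and $\int\chi^{N+1}=1$. With
$\lambda_k=((10N)^k,0,\dots,0)$, put
\[
f_{0,k}=f_{3,k}=e^{-i\lambda_k\cdot x}\chi,\qquad
f_{1,k}=f_{2,k}=e^{i\lambda_k\cdot x}\chi,\qquad f_{j,k}=\chi\quad(j\ge4).
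\]
Then $\Lambda_a(f_{0,k},f_{1,k},f_{2,l},\dots,f_{N,l})$ equals $1$ for $k>l$ and $0$ for
$k<l$.

Define
\[
A(u_0,\dots,u_N)=\sum_{\substack{1\le k,l\le K\\k\ne l}}
\frac{u_0(k)u_1(k)\,u_2(l)\cdots u_N(l)}{k-l}.
\]
The discrete Hilbert transform is bounded on $\ell^q$, where $1/q=1/p_0+1/p_1\in(0,1)$.
By H\"older's inequality, $\|A\|\lesssim1$ uniformly in $K$. The left side of
\eqref{stable} is $\sum_{1\le l<k\le K}(k-l)^{-1}\approx K\log K$, while the right side
is $\lesssim CK$. Hence $\Lambda_a$ is not stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-class}]
Sufficiency follows from Theorems \ref{thm-main}, \ref{thm-exotic} and \ref{thm-CM} (1).
For $\rho=1$ and $m<0$, use $S^m_{1,0}\subset S^m_{\rho',0}$ with $\rho'<1$ close to $1$.

For necessity, take $\tau=1$. If $\rho=1$, then $\la\xi\ra^m\in\M\subset L^\infty$ forces
$m\le0$, and Theorems \ref{thm-main} and \ref{thm-CM} (2) exclude $m=0$ when $N\ge3$.

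Let $\rho<1$. By the closed graph theorem, bounded sets of multipliers in $S^m_{\rho,0}$
are bounded in $\M$. Let $m'<m/(1-\rho)$, and let $b\in S^{m'}_{0,0}$ be a multiplier. The
functions
\[
2^{k(m/(1-\rho)-m')}\,(b\Psi_k)\big(2^{-k\rho/(1-\rho)}\xi\big),\qquad k\ge0,
\]
form a bounded set in $S^m_{\rho,0}$. The norm of $\M$ is dilation invariant, so
$\sum_k\|b\Psi_k\|_\M<\infty$ and $b\in\M$. Theorem A gives $m'\le m_c$, and hence
$m\le(1-\rho)m_c$.
\end{proof}

\section{Proof of Theorem \ref{thm-leibniz}}\label{sec-leibniz}

The usual paraproduct argument is not available, because it bounds the low frequency
factors pointwise by maximal functions. We use only high frequency factors, and we
distribute the derivatives among them. The randomization is the one in the multilinear
Marcinkiewicz--Zygmund inequality \cite{GM}.

Let $X$ denote the right side of \eqref{leibniz}. For $k\ge0$, put $S_k=\psi(2^{-k}D)$ and
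\[
u=T_\sigma(f_1,\dots,f_N),\qquad u_k=T_\sigma(S_kf_1,\dots,S_kf_N).
\]
Then $u_k\to u$ uniformly, and $\|u_0\|_{L^p}\lesssim X$. We claim that
\begin{equation}\label{approx}
\Big\|\Big(\sum_{k\ge0}2^{2ks}|u-u_k|^2\Big)^{1/2}\Big\|_{L^p}\lesssim X .
\end{equation}

Write $S_k=I-(I-S_k)$ in each argument. Then $2^{ks}(u-u_k)$ is a signed sum, over the
nonempty sets $J\subset\{1,\dots,N\}$, of the functions
\[
w_{J,k}=T_\sigma(g_{1,k},\dots,g_{N,k}),\qquad
g_{j,k}=\begin{cases}2^{ks/|J|}(I-S_k)f_j,&j\in J,\\ f_j,&j\notin J.\end{cases}
\]
Fix $J$ and $k_0$. Put $G_j=\sum_{k\le k_0}\ep^j_kg_{j,k}$ for $j\in J$, and $G_j=f_j$
for $j\notin J$. The $w_{J,k}$ are the diagonal coefficients in the expansion of
$T_\sigma(G_1,\dots,G_N)$ in the signs. By Proposition \ref{prop-known} (1) and the
boundedness of $T_\sigma$,
\[
\Big\|\Big(\sum_{k\le k_0}|w_{J,k}|^2\Big)^{1/2}\Big\|_{L^p}^p
\lesssim\E\,\|T_\sigma(G_1,\dots,G_N)\|_{L^p}^p
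\lesssim\E\prod_j\|G_j\|_{h^{p_j}}^p .
\]

For $\theta>0$, consider the multiplier
\[
\la\xi\ra^{-\theta}\sum_{k\le k_0}\ep_k2^{k\theta}\big(1-\psi(2^{-k}\xi)\big).
\]
Only the terms with $2^k\le|\xi|$ are nonzero, and only those with $2^k\approx|\xi|$
have nonzero derivatives. So it satisfies the hypothesis of Proposition
\ref{prop-known} (4), uniformly in $k_0$ and in the signs. With \eqref{GN}, we obtain for
$j\in J$
\[
\|G_j\|_{h^{p_j}}\lesssim\|f_j\|_{h^{p_j}_{s/|J|}}
\lesssim\|f_j\|_{h^{p_j}_s}^{1/|J|}\|f_j\|_{h^{p_j}}^{1-1/|J|}.
\]
Thus $\prod_j\|G_j\|_{h^{p_j}}$ is bounded by a constant times the geometric mean of the
terms of $X$ indexed by $j\in J$. Letting $k_0\to\infty$ proves \eqref{approx}.

If $\sigma$ is a multiplier, then
$\supp\widehat{u_k}\subset\{|\zeta|\le N2^{k+1}\}$. We apply Proposition
\ref{prop-known} (5) to $v_0=u_0$ and $v_k=u_k-u_{k-1}$. Since
$|v_k|\le|u-u_k|+|u-u_{k-1}|$, \eqref{leibniz} follows from \eqref{approx}.

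Now let $\sigma\in S^m_{0,\delta}$. Put $\sigma_k=\psi(2^{-k}D_x)\sigma$ and
$\widetilde u_k=T_{\sigma_k}(S_kf_1,\dots,S_kf_N)$. The function $\widetilde u_k$ has
Fourier support in $\{|\zeta|\le(N+1)2^{k+1}\}$. Moreover,
$u_k-\widetilde u_k=T_{r_k}(f_1,\dots,f_N)$, where
\[
r_k=(\sigma-\sigma_k)\prod_{j=1}^N\psi(2^{-k}\xi_j).
\]
This symbol is supported in $\{|\xi|\lesssim2^k\}$, and for every $L$,
\[
|\pa_x^\alpha\pa_\xi^\beta r_k|\lesssim2^{-kL}\,2^{k(m_++\delta(L+|\alpha|))}.
\]
As $\delta<1$, the family $\{2^{kM}r_k\}$ is bounded in $S^{-M}_{0,0}$ for every $M$. By
Theorem A and the closed graph theorem,
\[
\|u_k-\widetilde u_k\|_{L^p}\lesssim2^{-k(s+1)}X .
\]
Also $u_k-\widetilde u_k\to0$ uniformly. Hence \eqref{approx} and the bound for $u_0$
hold with $\widetilde u_k$ in place of $u_k$, and we conclude as before. \qed

\section{Appendix}

Here we deduce Theorem \ref{thm-main} (3) from \eqref{finite} by a standard ultraproduct
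argument; see \cite{Heinrich} and \cite[Sections 1.b and 1.d]{LiTz}.

Direct the pairs $\alpha=(F,\eta)$ by increasing $F$ and decreasing $\eta$, and fix an
ultrafilter containing all tails. Let $\Omega_\alpha$ and $U_j^\alpha$ be given by
\eqref{finite}, with $U_j^\alpha f=0$ for $f\notin F$. The ultraproduct of the real Banach
lattices $\ell^1(\Omega_\alpha)$ has a norm that is additive on the positive cone. By
Kakutani's theorem, it is isometrically lattice isomorphic to a space $L^1(\Omega)$.

Suppose that $w_1,\dots,w_d\in L^1(\Omega)$ are represented by the families
$(w_1^\alpha),\dots,(w_d^\alpha)$. For every continuous positively homogeneous function
$H$ of degree one on $\R^d$, we have
\begin{equation}\label{ultra}
\int_\Omega H(w_1,\dots,w_d)=\lim_\alpha\sum_{\Omega_\alpha}H(w_1^\alpha,\dots,w_d^\alpha).
\end{equation}
Indeed, this is clear when $H$ is built from the coordinates by linear and lattice
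operations, because $\int w=\|w_+\|-\|w_-\|$. By the lattice form of the
Stone--Weierstrass theorem, such functions approximate a general $H$ within any
prescribed multiple of $|z_1|+\dots+|z_d|$. Separating real and imaginary parts extends
\eqref{ultra} to complex functions.

Let $w_j(f)\in L^1(\Omega)$ be represented by the bounded family
$|U_j^\alpha f|^{p_j-1}U_j^\alpha f$, and define
\[
U_jf=|w_j(f)|^{1/p_j-1}w_j(f).
\]
Taking $H(z)=|z|$ in \eqref{ultra} gives $\|U_jf\|_{L^{p_j}}\le\|f\|_{L^{p_j}}$. By
\eqref{holder}, the function $H(z_0,\dots,z_N)=\prod_j|z_j|^{1/p_j-1}z_j$ is continuous
and homogeneous of degree one. For this $H$, \eqref{ultra} and \eqref{finite} give
$\int_\Omega\prod_jU_jf_j=\Lambda_a(f_0,\dots,f_N)$, as required.

\end{document}
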